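\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\MA}{MA}

\begin{document}
\title[]{Obstruction flat points on compact strictly pseudoconvex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point of a strictly pseudoconvex hypersurface is obstruction flat if the obstruction to solving Fefferman's Monge--Amp\`ere equation smoothly vanishes there. Ebenfelt, Xiao and Xu asked whether every compact strictly pseudoconvex hypersurface has such a point, and expected that it does. We show that the answer is negative in every dimension. In complex dimension $n\geq3$ our examples are homeomorphic to spheres; they lie in Milnor fibers and are arbitrarily small deformations of obstruction flat Sasaki--Einstein manifolds. We also give examples in $\bC^n$ for infinitely many $n$, including all $n\leq 11$. On the other hand, obstruction flat points exist whenever there is an outward pointing holomorphic vector field, and hence on all star-shaped hypersurfaces and on circle bundles of any dimension.
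\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M=M^{2n-1}$ be a smooth, strictly pseudoconvex hypersurface in a complex manifold of dimension $n\geq2$. Fefferman \cite{Fef76} showed that $M$ has, locally, a smooth defining function $\rho$ with
\begin{equation}\label{FefEq}
J(\rho):=(-1)^n\det\begin{pmatrix}\rho&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix}=1+\cO\rho^{n+1}.
\end{equation}
The restriction of $\cO$ to $M$ does not depend on the choice of $\rho$, and is called the {\it obstruction function}. It is a weighted CR invariant and, up to a constant factor, the first logarithmic coefficient in the boundary expansion of the Cheng--Yau solution of $J=1$; see \cite{CY80}, \cite{LM82}, \cite{Gra87}. The zeros of $\cO$ on $M$ are the {\it obstruction flat points}, and $M$ is {\it obstruction flat} if $\cO$ vanishes on all of $M$. Ebenfelt, Xiao and Xu \cite{EXX22} proved that these are exactly the points at which $M$ can be osculated by an obstruction flat hypersurface to higher than generic order.

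In the same paper they asked: {\it Do compact strictly pseudoconvex hypersurfaces always have obstruction flat points?} This is the analogue of the question of Chern and Moser \cite{CM74} about umbilical points. However, $\cO$ is a single real function in all dimensions, and the expectation expressed in \cite{EXX22} is that the answer is affirmative.

Let us recall what is known. The question has a positive answer for unit circle bundles in negative line bundles over compact Riemann surfaces \cite[Theorem 5.1]{EXX22}. Circle bundles over K\"ahler manifolds with constant Ricci eigenvalues are obstruction flat \cite{EXX23}. In dimension three, compact obstruction flat manifolds with symmetries were shown to be spherical by Ebenfelt \cite{Eb18} and by Curry and Ebenfelt \cite{CE21}, \cite{CE19}. For umbilical points, the answer to the Chern--Moser question is negative. Ebenfelt, Son and Zaitsev \cite{ESZ18} found a 3-torus in $\bC^2$ without such points, and strongly convex examples have recently been constructed by Wang and Yue \cite{WY26}. The torus in \cite{ESZ18} is locally homogeneous and not spherical, so it follows from \cite{CE19} that it has no obstruction flat points either. This observation says nothing about higher dimensions, or about hypersurfaces with the topology of a sphere.

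In this paper we answer the question in all dimensions. We state first the consequence of our main result for spheres.

\begin{theorem}\label{MainSphere}
For every $n\geq2$ there is a relatively compact, strictly pseudoconvex domain in a smooth affine variety of dimension $n$ whose smooth boundary $M$ has no obstruction flat points. For $n\geq3$ one can take $M$ homeomorphic to $S^{2n-1}$, and for odd $n$ diffeomorphic to it.
\end{theorem}

\begin{remark}
For $n=2$ our example is the Poincar\'e homology sphere. Since $\cO$ depends continuously on a finite jet of $M$, all sufficiently small perturbations of these hypersurfaces are examples as well.
\end{remark}

The hypersurfaces come from smoothings of Brieskorn singularities. Let $a_0,\ldots,a_n\geq2$ be pairwise coprime integers such that
\begin{equation}\label{exponents}
1<\sum_{j=0}^n\frac1{a_j}<1+\min_j\frac1{a_j},
\end{equation}
and put
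$$
f=z_0^{a_0}+\ldots+z_n^{a_n},\qquad V_t=\{f=t\}\subset\bC^{n+1}.
$$
By a theorem of Boyer, Galicki and Koll\'ar \cite{BGK05}, the link $S$ of the singularity of $V_0$ can be realized as a Sasaki--Einstein hypersurface in $V_0$. This hypersurface is obstruction flat. Our main result is the following.

\begin{theorem}\label{Main1}
There is a smooth family of compact, strictly pseudoconvex hypersurfaces $M_t\subset V_t$, defined for small $t\in\bC$, with $M_0=S$ and such that $M_t$ has no obstruction flat points for $t\neq0$.
\end{theorem}

This is deduced from an asymptotic formula, Theorem \ref{AsympThm} below. For a suitable choice of the $M_t$, the obstruction function satisfies
\begin{equation}\label{Asymp0}
\cO=\frac{\delta}{n+1}\binom{\delta}{n}\,\|A\|^2\,|t|^2+O(|t|^3)
\end{equation}
uniformly on $M_t$. Here $\delta>n$ is the normalized degree of $f$, and $\|A\|^2$ is the mean square over $S$ of a Kodaira--Spencer form of the smoothing. It is positive because $V_0$ is singular.

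The next result gives examples in Euclidean space. For $n=2$ the hypersurface is the torus of \cite{ESZ18}.

\begin{theorem}\label{MainTube}
Suppose that $n$ is divisible by a prime power $\ell^v$, $v\geq1$, with $n<\ell^{v+1}$. Then the compact, strictly pseudoconvex hypersurface
$$
T_n=\Big\{z\in(\bC^*)^n\colon \sum_{j=1}^n\big(\log|z_j|^2\big)^2=1\Big\}\subset\bC^n
$$
has no obstruction flat points.
\end{theorem}

The hypothesis holds for all prime powers and for $2\leq n\leq11$. We have not been able to remove it, and we do not know if there are examples bounding a topological ball in $\bC^n$; see Questions \ref{QA} and \ref{QB}. Our last result shows that the expectation in \cite{EXX22} is correct for a large class of hypersurfaces. We call a vector field {\it holomorphic along $M$} if it is holomorphic on the pseudoconvex side of $M$, near $M$, and smooth up to $M$.

\begin{theorem}\label{MainExist}
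Let $M$ be compact, connected and strictly pseudoconvex, with defining function $r$. Suppose that there is a vector field $Z$, holomorphic along $M$, such that $\re Zr$ has no zeros on $M$. Then $\cO$ either changes sign on $M$ or vanishes identically. In particular, $M$ has obstruction flat points if it bounds a domain in $\bC^n$ and is transverse to the rays from an interior point, or if it is the unit circle bundle in a negative line bundle over a compact complex manifold.
\end{theorem}

Thus strongly convex boundaries always have obstruction flat points, although they need not have umbilical ones. The hypothesis on $Z$ cannot be relaxed to transversality in the complex sense.

\begin{example}
The torus $T_2$ has the defining function $r=1-y_1^2-y_2^2$, where $y_j=\log|z_j|^2$. For $Z=z_1\partial/\partial z_1+iz_2\partial/\partial z_2$ we get $Zr=-2(y_1+iy_2)$, which has no zeros on $T_2$. Nevertheless, $T_2$ has no obstruction flat points.
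\end{example}

Section \ref{prelim} recalls Fefferman's construction and some facts about Ricci-flat cones. In Section \ref{IntSection} we prove the integral formula behind Theorem \ref{MainExist}. Formula \eqref{Asymp0} is established in Section \ref{Milnor}, and the hypersurfaces $T_n$ are treated in Section \ref{Tubes}. Section \ref{Proofs} assembles the proofs of the theorems above.

\section{Preliminaries}\label{prelim}

\subsection{The obstruction function}
Let $\Omega$ be a nonvanishing holomorphic $n$-form, and write $|\Omega|^2=i^{n^2}\Omega\wedge\bar\Omega$. We define $\MA(u)$ by $(i\partial\bar\partial u)^n=n!\MA(u)|\Omega|^2$. Defining functions are taken to be positive on the pseudoconvex side. In coordinates with $\Omega=dz^1\wedge\ldots\wedge dz^n$, the operator in \eqref{FefEq} is
$$
J(\rho)=\rho^{n+1}\MA(-\log\rho).
$$
It is unchanged if $(\Omega,\rho)$ is replaced by $(h\Omega,|h|^{2/(n+1)}\rho)$, with $h$ holomorphic and nonvanishing. Consequently, the sign of $\cO$ on $M$ is independent of $\Omega$.

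Fefferman's construction \cite{Fef76} rests on the identity $J(a\rho)=a^{n+1}J(\rho)$ on $M$, together with
\begin{equation}\label{step}
J(\rho+a\rho^{k+1})=J(\rho)\big(1+(k+1)(n+1-k)a\rho^k\big)+O(\rho^{k+1}),\quad k\geq1.
\end{equation}
Using these, one removes the Taylor coefficients of $J(\rho)-1$ along $M$ of orders $0,1,\ldots,n$, one at a time. The resulting solution of \eqref{FefEq} is unique modulo $\rho^{n+2}$. We shall need the following consequence.

\begin{lemma}\label{stable}
Let $M_t$ be a smooth family of compact, strictly pseudoconvex hypersurfaces, with smooth families of volume forms $\Omega_t$, defining functions $\rho_t$ and functions $b_t$. Suppose that $J(\rho_t)-1-b_t\rho_t^{n+1}$ and all its derivatives are $O(|t|^3)$. Then $\cO=b_t+O(|t|^3)$ on $M_t$.
\end{lemma}

\begin{proof}
Apply the construction to $\rho_t$ in a smooth family of collars. The term $b_t\rho_t^{n+1}$ does not contribute to the Taylor coefficients of order at most $n$. By induction, each of the $n+1$ corrections is $O(|t|^3)$ with all derivatives, and so is its effect on $J$.
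\end{proof}

\subsection{Ricci-flat Brieskorn cones}\label{cones}
Let $f$ be as in the introduction. Set $d=a_0\cdots a_n$, $w_j=d/a_j$ and $\kappa=\sum w_j-d$. By \eqref{exponents}, $0<\kappa<d$. The group $\bC^*$ acts on $\bC^{n+1}$ with weights $w_j$, and we normalize its generator as
$$
E=\frac n\kappa\sum_jw_jz_j\frac{\partial}{\partial z_j}.
$$
Then
$$
Ef=\delta f,\qquad \delta:=nd/\kappa>n.
$$
On the level sets of $f$ we use the volume form $\Omega$ given by $df\wedge\Omega=dz_0\wedge\ldots\wedge dz_n$; it has weight $n$ under $E$. A function $\psi$ is said to have {\it bidegree} $(a,b)$ if $E\psi=a\psi$ and $\bar E\psi=b\psi$.

We write $V^*=V_0\setminus\{0\}$. It is proved in \cite{BGK05} that, for pairwise coprime exponents satisfying \eqref{exponents}, the orbifold $V^*/\bC^*$ is Fano and has a K\"ahler--Einstein metric. (The upper bound required there is the larger number $1+\frac n{n-1}\min_j1/a_j$.) Equivalently, there is a smooth, positive, strictly plurisubharmonic function $\varphi$ of bidegree $(1,1)$ on $V^*$ such that
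$$
\MA(\varphi)=1.
$$
The metric $g=(\varphi_{j\bar k})$ is a Ricci-flat cone metric with link $S=\{\varphi=1\}$. The $(1,0)$-gradient of $\varphi$ is $E$, and $|\partial\varphi|^2=\varphi$.

Let $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$. On functions $\chi$ of bidegree $(m,0)$, which are determined by their restrictions to $S$, we put $\square\chi=-\varphi\Delta\chi$. Up to a positive factor and an additive constant depending on $m$, this is the Laplace--Beltrami operator of $S$, acting on a weight space of the circle action. If $\eta$ is a function of $\varphi$ with compact support, then integration by parts and $\bar E\chi=0$ give
$$
\int\eta\,\bar\chi\,\Delta\chi\,|\Omega|^2=-\int\eta\,|\bar\partial\chi|^2\,|\Omega|^2.
$$
Hence $\square\geq0$. If $\psi=\varphi^b\chi$ has bidegree $(a,b)$, then
\begin{equation}\label{Lap}
\Delta\psi=\varphi^{b-1}\big(b(a+n-1)-\square\big)\chi.
\end{equation}

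Let $\mathcal C$ denote the space of smooth real functions of bidegree $(0,0)$, that is, of circle invariant functions on $S$. Let $\mathcal C_0\subset\mathcal C$ consist of those with mean value zero on $S$. The next lemma is an instance of Matsushima's theorem \cite{Mat57}, and we include its short proof.

\begin{lemma}\label{Matsu}
Neither $0$ nor $n$ is an eigenvalue of $\square$ on $\mathcal C_0$.
\end{lemma}

\begin{proof}
The kernel of $\square$ on $\mathcal C$ consists of the constants. Suppose that $\square\chi=n\chi$. By \eqref{Lap}, $\psi=\varphi\chi$ is harmonic. As $g$ is Ricci-flat, the tensor $\nabla_{\bar j}\nabla_{\bar k}\psi$ is divergence free. Differentiating $\bar E\psi=\psi$ shows that its contraction with $\bar E$ is zero. An integration by parts therefore gives $\int\eta\,|\nabla_{\bar j}\nabla_{\bar k}\psi|^2|\Omega|^2=0$, with $\eta$ as above. So the $(1,0)$-gradient $Y$ of $\psi$ is holomorphic on $V^*$. It also commutes with the $\bC^*$-action.

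Since $V_0$ is normal, $Yz_j$ is a polynomial of weight $w_j$. Now $a_j$ divides $w_i$ for $i\neq j$ and is coprime to $w_j$, so $z_j$ is the only monomial of that weight. Thus $Y=\sum c_jz_j\partial/\partial z_j$. Tangency to $V_0$ forces all $c_ja_j$ to be equal, so that $Y=cE$. Then $\psi=\bar E\psi=c\varphi$. Hence $\chi$ is constant, and therefore zero.
\end{proof}

\section{An integral formula for the obstruction function}\label{IntSection}

Let $M$ be compact and strictly pseudoconvex, and let $r$ be a global defining function. By the transformation rule and the uniqueness recalled above, local solutions of \eqref{FefEq} can be patched by a partition of unity in such a way that
$$
\mu=\rho^{-n-1}|\Omega|^2,\qquad\omega=-i\partial\bar\partial\log\rho
$$
are globally defined on a collar $\{0<r\leq r_0\}$. The form
\begin{equation}\label{Oform}
\frac{\omega^n}{n!}-\mu=\cO\,|\Omega|^2
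\end{equation}
is then smooth up to $M$. Let $d\sigma$ be the positive density on $M$ induced by $|\Omega|^2$ and $r$, so that $\cO\,d\sigma$ is globally defined.

\begin{theorem}\label{IntThm}
If $Z$ is holomorphic along $M$ and $Zr$ has no zeros on $M$, then
$$
\int_M(Zr)\,\cO\,d\sigma=0.
$$
\end{theorem}

When $M$ has a pseudo-Einstein contact form, such identities can also be obtained from the variational formula for the total $Q$-prime curvature of Hirachi, Marugame and Matsumoto \cite{HMM17}. For $n=2$, see also \cite{CE21}, \cite{CE19}. We give a direct proof, using the device of Bott \cite{Bott67}.

\begin{proof}
Define $\theta$ by $d(\iota_Z\mu)=(n+1)\theta\mu$. Locally, $\theta+Z\log\rho$ is holomorphic, being a multiple of the divergence of $Z$. Hence $\theta+Zr/r$ is smooth up to $M$, and $\iota_Z\omega=i\bar\partial\theta$.

The derivation $D=\bar\partial+i\iota_Z$ satisfies $D^2=0$ and $D(\omega+\theta)=0$. After decreasing $r_0$, the form $\alpha=\partial r/Zr$ is smooth on the closed collar, and $D\alpha=i+\bar\partial\alpha$ is invertible. Therefore
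$$
(\omega+\theta)^{n+1}=D\big(\alpha\wedge(D\alpha)^{-1}\wedge(\omega+\theta)^{n+1}\big).
$$
The $(n,n)$-component of this identity shows that $\theta\omega^n$ is exact, with a primitive that has a pole of finite order along $M$. The same holds for $\theta\mu$. By \eqref{Oform} and Stokes' theorem,
$$
\int_{\{\epsilon<r<r_0\}}\theta\,\cO\,|\Omega|^2
$$
is a polynomial in $1/\epsilon$ plus a bounded term. On the other hand, it equals $(\log\epsilon)\int_M(Zr)\,\cO\,d\sigma+O(1)$ as $\epsilon\to0$. The coefficient of $\log\epsilon$ must then vanish.
\end{proof}

\section{The obstruction function in Milnor fibers}\label{Milnor}

We keep the notation of Subsection \ref{cones}.

\subsection{The linearized problem on the cone}
Put $s=\varphi$ and $x=1-s$. Then $J(x)=1$, so $S$ is obstruction flat. The inverse of the complex Hessian of $-\log x$ is $x(g^{j\bar k}-E^j\bar E^k)$. It follows that
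\begin{equation}\label{linJ}
J(xe^{-\epsilon v})=1+\epsilon\,\cL v+O(\epsilon^2),\qquad \cL:=x(\Delta-E\bar E)-(n+1).
\end{equation}
We regard circle invariant functions near $S$ as functions of $s$ with values in $\mathcal C$. Denoting $\partial/\partial s$ by a prime, we have
\begin{equation}\label{Lrad}
\cL v=x\big(sx\,v''+(n-s)v'-s^{-1}\square v\big)-(n+1)v.
\end{equation}
In particular, $\cL(x^k\chi)=(k+1)(k-n-1)x^k\chi+O(x^{k+1})$ for $\chi\in\mathcal C$. Hence, for every smooth, real, invariant $F$, there is a smooth, real, invariant $v$ and a unique $\cT(F)\in\mathcal C$ such that
\begin{equation}\label{defT}
F+\cL v=\cT(F)\,x^{n+1}+O(x^{n+2}).
\end{equation}
We need to evaluate the linear operator $\cT$ in two cases.

\begin{lemma}\label{meanlemma}
Let $F$ be real of bidegree $(-\delta,-\delta)$, with mean value $F_0$ on $S$. Then the mean value of $\cT(F)$ is $\frac{\delta}{n+1}\binom{\delta}{n}F_0$.
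\end{lemma}

\begin{proof}
By \eqref{Lrad}, $\cL$ commutes with averaging over $S$. We may thus assume that $F=s^{-\delta}$ and that $v$ depends only on $s$. The function $h=(n+s)/x$ satisfies $\cL h=0$, and with $m=s^{n-1}x^{-n-1}$ we have
$$
mh\,\cL v=\big(s^nx^{1-n}(hv'-h'v)\big)'.
$$
The Laurent expansion of the right side contains no term $x^{-1}$. Multiplying \eqref{defT} by $mh$, we find that $(n+1)\cT(F)$ is the coefficient of $x^{n+1}$ in $s^{n-1-\delta}(n+s)$. This coefficient is
$$
n\binom{\delta+1}{n+1}+\binom{\delta}{n+1}=\delta\binom{\delta}{n}.\qedhere
$$
\end{proof}

\begin{lemma}\label{Plemma}
Let $c$ be real of bidegree $(1-\delta,1-\delta)$. Then
$$
\cT(\Delta c-\delta^2c)=P(\square)(c|_S),\qquad P(\nu):=\frac{(-1)^n}{((n+1)!)^2}\prod_{j=-1}^n\big(\nu+j(n-1-j)\big).
$$
The operator $P(\square)$ maps $\mathcal C$ onto $\mathcal C_0$.
\end{lemma}

The operator $P(\square)$ is the linearization of $\cO$ under circle invariant displacements of $S$. Its factorization is a special case of results of Takeuchi \cite{Tak18}; we derive it here in the normalization that we need.

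\begin{proof}
A direct computation from \eqref{linJ} gives $\Delta c-\delta^2c=\cL(c/x)$. The recursion defining $\cT$ shows that $\cT(\cL(c/x))$ is a polynomial in $\square$ applied to $c|_S$. To identify this polynomial, replace $\square$ in \eqref{Lrad} by a number $\nu=p(p+n-1)$, $p\geq0$, and $c|_S$ by $1$. For $y=\sum_{k\geq0}y_kx^k$ one finds
$$
\cL(s^py/x)=s^p\sum_{k\geq0}\big((k+1)(k-n-1)y_{k+1}-(k+p-1)^2y_k\big)x^k.
$$
Take $y_0=1$, so that $s^py/x-c/x$ is smooth, and choose $y_1,\ldots,y_{n+1}$ so that the terms with $k\leq n$ vanish. The coefficient of $x^{n+1}$ is then
$$
-(n+p)^2y_{n+1}=\frac{(-1)^n}{((n+1)!)^2}\prod_{j=-1}^n(p+j)^2.
$$
This equals $P(\nu)$, since $(p+j)(p+n-1-j)=\nu+j(n-1-j)$.

Each factor of $P(\square)$ is $\square-n$, or $\square$, or $\square$ plus a positive constant. By Lemma \ref{Matsu} and ellipticity, all of them are invertible on $\mathcal C_0$. The factor $\square$ annihilates the constants.
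\end{proof}

\subsection{Potentials on the smoothing}
A function of given bidegree on $V^*$ extends, with the same bidegree, to a $\bC^*$-invariant neighborhood of $V^*$ in $\bC^{n+1}\setminus\{0\}$. We work in such neighborhoods and shrink them as needed. The symbol $O(|f|^k)$ stands for a smooth function that vanishes to order $k$ along $V^*$.

Let $\Phi$ be a real extension of $\varphi$ of bidegree $(1,1)$. Near $V^*$ it is strictly plurisubharmonic on the level sets of $f$. From now on $\MA$, $J$ and $\Delta$ are computed on these level sets, with $\Delta$ the Laplacian of the metric defined by $\Phi$. We set
$$
H=\log\MA(\Phi).
$$
This function has bidegree $(0,0)$ and vanishes on $V^*$.

Let $\langle\cdot,\cdot\rangle$ be the complex Hessian of $\Phi$ in $\bC^{n+1}$. There is a unique $(1,0)$-vector field $N$ that satisfies $Nf=1$ and is orthogonal to the level sets with respect to this form. We put
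$$
c=\langle N,N\rangle,\qquad A=\bar\partial N\ \text{ along the level sets}.
$$
Thus $A$ is a Kodaira--Spencer form of the family $V_t$. The functions $c$ and $|A|^2$ have bidegrees $(1-\delta,1-\delta)$ and $(-\delta,-\delta)$, respectively.

\begin{lemma}\label{identities}
We have
\begin{align}
J(1-\Phi)&=e^H\big(1-\delta^2|f|^2c\big),\label{Jid}\\
(\partial\bar\partial H)(N,\bar N)&=\Delta c+|A|^2.\label{Schum}
\end{align}
Moreover, $A$ does not vanish identically on $V^*$.
\end{lemma}

Identity \eqref{Schum} is the basic computation in Schumacher's work \cite{Sch12} on families of K\"ahler--Einstein manifolds.

\begin{proof}
Differentiating $E\Phi=\Phi$ gives $\langle E,W\rangle=\bar W\Phi$ for every $(1,0)$-vector $W$. The vector $E-\delta fN$ is tangent to the level sets, and is therefore the gradient of $\Phi$ on them. By orthogonality,
$$
\Phi=\langle E,E\rangle=|\partial\Phi|^2+\delta^2|f|^2c,
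$$
where $|\partial\Phi|$ is computed on the level set. Since $J(1-\Phi)=e^H(1-\Phi+|\partial\Phi|^2)$, this proves \eqref{Jid}.

For \eqref{Schum}, choose local coordinates $(t,\zeta^1,\ldots,\zeta^n)$ with $t=f$, such that $\Phi_{j\bar k}=\delta_{jk}$ and $\Phi_{t\bar k}=0$ at the given point. Then $H-\log\det(\Phi_{j\bar k})$ is pluriharmonic, and
$$
N=\partial_t-\Phi^{j\bar k}\Phi_{t\bar k}\partial_j,\qquad c=\Phi_{t\bar t}-\Phi^{j\bar k}\Phi_{t\bar k}\Phi_{j\bar t}.
$$
At the point, we obtain
\begin{align*}
H_{t\bar t}&=\sum_j\Phi_{t\bar tj\bar j}-\sum_{j,k}|\Phi_{tj\bar k}|^2,\\
\Delta c&=\sum_j\Phi_{t\bar tj\bar j}-\sum_{j,k}|\Phi_{tj\bar k}|^2-\sum_{j,k}|\Phi_{t\bar j\bar k}|^2.
\end{align*}
The last sum is $|A|^2$, and \eqref{Schum} follows.

If $A$ vanished on $V^*$, the functions $Nz_j$ would be holomorphic there, and would extend to the normal variety $V_0$. The identity $\sum_j(Nz_j)\,\partial f/\partial z_j=1$ would then hold at the origin, where $df=0$. This is impossible.
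\end{proof}

\begin{proposition}\label{PhiProp}
The extension $\Phi$ can be chosen so that
\begin{equation}\label{Jexp}
J(1-\Phi)=1+|f|^2F+O(|f|^3),\qquad F=|A|^2+\Delta c-\delta^2c.
\end{equation}
Furthermore, $c|_S\in\mathcal C$ can be prescribed arbitrarily, without affecting \eqref{Jexp} or $A|_{V^*}$.
\end{proposition}

\begin{proof}
For $k=1,2$, let $\psi$ have bidegree $(1-k\delta,1)$. Adding $2\re(f^k\psi)$ to $\Phi$ preserves its bidegree. As $f$ is constant on the level sets, $H$ changes by
$$
2\re(f^k\Delta\psi)+O(|f|^{k+1}).
$$
By \eqref{Lap}, the operator $\Delta$ acts on such $\psi$ over $V^*$ as $n-k\delta-\square$. Since $\delta>n$ and $\square\geq0$, it maps these functions bijectively onto the functions of bidegree $(-k\delta,0)$.

Write $H=2\re(fH_1)+O(|f|^2)$. The restriction of $H_1$ to $V^*$ has bidegree $(-\delta,0)$, so we can remove this term by taking $k=1$. Having done so, we have $H=2\re(f^2H_2)+|f|^2H_{11}+O(|f|^3)$, where $H_2$ has bidegree $(-2\delta,0)$ on $V^*$. We remove $H_2$ by taking $k=2$, and arrive at
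\begin{equation}\label{Hnormal}
H=|f|^2H_{11}+O(|f|^3).
\end{equation}
By \eqref{Schum}, $H_{11}=\Delta c+|A|^2$ on $V^*$. Now \eqref{Jexp} follows from \eqref{Jid}.

Finally, add $|f|^2\psi$ to $\Phi$, with $\psi$ real of bidegree $(1-\delta,1-\delta)$. This preserves the form \eqref{Hnormal} of $H$. On $V^*$ it leaves $N$, and hence $A$, unchanged, and it replaces $c$ by $c+\psi$.
\end{proof}

\subsection{The asymptotic formula}
After modifying $\Phi$ outside a smaller invariant neighborhood of $V^*$, we may assume that it is defined and positive on $\bC^{n+1}\setminus\{0\}$. For small $t$, the sets
$$
M_t=V_t\cap\{\Phi=1\}
$$
form a smooth family of compact, strictly pseudoconvex hypersurfaces, diffeomorphic to $M_0=S$. For $t\neq0$, $M_t$ bounds the relatively compact domain $V_t\cap\{\Phi<1\}$. Let $\|A\|^2$ denote the mean value of $|A|^2$ on $S$.

\begin{theorem}\label{AsympThm}
The extension $\Phi$ can be chosen so that the obstruction function of $M_t$, with respect to $\Omega$, is
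$$
\cO=\lambda|t|^2+O(|t|^3),\qquad \lambda=\frac{\delta}{n+1}\binom{\delta}{n}\|A\|^2>0.
$$
\end{theorem}

\begin{proof}
Take $\Phi$ as in Proposition \ref{PhiProp}. By Lemma \ref{Plemma},
$$
\cT(F)=\cT(|A|^2)+P(\square)(c|_S).
$$
By Lemma \ref{meanlemma}, the first term has mean value $\lambda$. This number is positive, because $\delta>n$ and because $\|A\|>0$ by Lemma \ref{identities} and homogeneity. As $P(\square)$ maps onto $\mathcal C_0$, we can prescribe $c|_S$ so that $\cT(F)$ is the constant $\lambda$.

By \eqref{defT}, there are smooth real functions $v$ and $b$ near $S$ in $V^*$ with
$$
F+\cL v=b\,x^{n+1},\qquad b|_S=\lambda.
$$
Extend them smoothly to a neighborhood of $S$ in $\bC^{n+1}$, and set $\rho=(1-\Phi)e^{-|f|^2v}$. This is a defining function for each $M_t$. The expression $J(\rho)$ is a polynomial, with smooth coefficients, in $\rho$ and its derivatives along the level sets. Hence \eqref{linJ} and \eqref{Jexp} give
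$$
J(\rho)=1+|f|^2\,b\,\rho^{n+1}+O(|f|^3).
$$
On $V_t$ the error term and all its derivatives along $V_t$ are $O(|t|^3)$. Since $b=\lambda+O(|t|)$ on $M_t$, the theorem follows from Lemma \ref{stable}.
\end{proof}

The domains obtained in this way are Milnor fibers, and are not contractible. A ball in $\bC^n$ whose boundary has no obstruction flat points would, by Theorem \ref{MainExist}, carry no outward pointing holomorphic vector field. We leave the following open.

\begin{question}\label{QA}
Is there a strictly pseudoconvex domain in $\bC^n$, diffeomorphic to a ball, whose boundary has no obstruction flat points?
\end{question}

\section{Tubes over the sphere}\label{Tubes}

Put $y_j=\log|z_j|^2$ and $R=|y|$. Then $T_n=\{R=1\}$ is locally a tube over the unit sphere in $\mathbb R^n$. We use the form $\Omega=\bigwedge_jdz_j/z_j$. For a function $u=u(R)$,
$$
\MA(u)=(u'/R)^{n-1}u''.
$$
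Fefferman's construction, applied to $1-R$, produces a solution $\rho=\rho(R)$ of \eqref{FefEq}. In particular, $\cO$ is constant on $T_n$.

\begin{proposition}\label{TubeProp}
If $\ell$ is prime, $v\geq1$, $\ell^v$ divides $n$ and $n<\ell^{v+1}$, then this constant is not zero.
\end{proposition}

\begin{proof}
Suppose that it is zero, so that $J(\rho)=1+O(\rho^{n+2})$. Let $u=-\log\rho$, and define $q$, $\tau$ and $w$ by
$$
q=Ru',\qquad\tau=\frac1{nq},\qquad R^2u''=q^2w.
$$
Then $\tau$ is a smooth coordinate that vanishes at $R=1$, and $w$ is a smooth function of $\tau$ with $w(0)=1$. Our assumption reads
$$
(n+1)\log q+\log w-2n\log R-(n+1)u=O(\tau^{n+2}).
$$
With $\vartheta=\tau\,d/d\tau$, we have $R\,d/dR=-(1+qw)\vartheta$. Applying this operator to the last equation and dividing by $q$, we obtain
\begin{equation}\label{tubeODE}
(n+1-\vartheta)(w-1)=n\tau\Big(n-1+\frac{\vartheta w}{w}\Big)+O(\tau^{n+2}).
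\end{equation}
Write $w\sim1+\sum_{j\geq1}b_j\tau^j$ and $\vartheta w/w\sim\sum_{m\geq1}\pi_m\tau^m$. Each $\pi_m$ is a polynomial in $b_1,\ldots,b_m$ with integer coefficients. Comparing coefficients in \eqref{tubeODE} gives
\begin{equation}\label{recursion}
b_1=n-1,\qquad b_{m+1}=\frac{n}{n-m}\,\pi_m\quad(1\leq m<n),
\end{equation}
and also $\pi_n=0$. We shall contradict the last equation by reducing modulo $\ell$.

Since $n<\ell^{v+1}$, the fractions $n/(n-m)$ in \eqref{recursion} are $\ell$-integral, and they are divisible by $\ell$ unless $\ell^v$ divides $m$. By induction, $b_1,\ldots,b_n$ and $\pi_1,\ldots,\pi_n$ are $\ell$-integral. Moreover, $b_1\equiv-1$ and $b_j\equiv0$ for $2\leq j\leq\ell^v$. Hence
$$
\pi_m\equiv-1\pmod\ell,\qquad1\leq m\leq\ell^v.
$$
Factor $1+b_1\tau+\ldots+b_n\tau^n=\prod_i(1-\lambda_i\tau)$ over the algebraic closure of $\mathbb F_\ell$. In this field $\pi_m=-\sum_i\lambda_i^m$ for $m\leq n$. So $\pi_{\ell m}\equiv\pi_m^\ell\equiv\pi_m$ whenever $\ell m\leq n$. Writing $n=k\ell^v$, with $k<\ell$, we conclude that $\pi_n\equiv\pi_k\equiv-1$. This contradicts $\pi_n=0$.
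\end{proof}

For $n=2,3,4$ the recursion gives $\pi_n=3,\ 8,\ -185$, so its sign varies with $n$. The first dimension not covered by Proposition \ref{TubeProp} is $n=12$.

\begin{question}\label{QB}
Is the obstruction function of $T_n$ nonzero for every $n\geq2$?
\end{question}

\section{Proofs of the main results}\label{Proofs}

Theorem \ref{Main1} is contained in Theorem \ref{AsympThm}, which shows that $\cO>0$ everywhere on $M_t$ for small $t\neq0$. Theorem \ref{MainTube} is Proposition \ref{TubeProp}. Two statements remain.

\begin{proof}[Proof of Theorem $\ref{MainSphere}$]
Let $e_0=2$, $e_{j+1}=e_0\cdots e_j+1$ be Sylvester's sequence. Take $a_j=e_j$ for $j<n$, and $a_n=e_n-2$. These integers are pairwise coprime, $a_n$ is the largest of them, and
$$
\sum_{j=0}^n\frac1{a_j}=1+\frac1{(e_n-1)(e_n-2)}.
$$
So \eqref{exponents} holds. For small $t\neq0$, the hypersurface $M_t$ of Theorem \ref{Main1} bounds a domain in the smooth affine variety $V_t$ and has no obstruction flat points. It is diffeomorphic to the link of $f$.

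For $n=2$ the exponents are $(2,3,5)$, and the link is the Poincar\'e homology sphere. In general, the eigenvalues of the monodromy of $f$ are the products $\epsilon_0\cdots\epsilon_n$ with $\epsilon_j^{a_j}=1$ and $\epsilon_j\neq1$ \cite{Bri66}. Their orders have at least three distinct prime factors, so the characteristic polynomial takes the value $1$ at both $1$ and $-1$. By \cite[\S8]{Mil68}, the first equality implies that the link is homeomorphic to a sphere if $n\geq3$. If $n$ is odd, the second implies that its Kervaire invariant vanishes, so that it is the standard sphere.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{MainExist}$]
Taking real parts in Theorem \ref{IntThm} gives $\int_M(\re Zr)\,\cO\,d\sigma=0$. As $\re Zr$ has constant sign, $\cO$ changes sign unless it vanishes identically. Since $M$ is connected, $\cO$ has a zero in either case. If $M\subset\bC^n$ is transverse to the rays from $p$, we take $Z=\sum_j(z_j-p_j)\partial/\partial z_j$. If $M$ is a unit circle bundle, we take for $Z$ the generator of the dilations of the fibers.
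\end{proof}

\end{document}
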